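\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\sm}{\setminus}
\newcommand{\defi}[1]{\emph{#1}}
\DeclareMathOperator{\Int}{int}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Actions on simply connected 3-manifolds and\\ embeddable Cayley complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Kontogeorgiou characterised the groups acting discretely on a simply connected 3-manifold in terms of embeddings of their Cayley complexes. We give a short proof of their theorem. To pass from an action to a complex, we dualise an invariant triangulation and contract a tree. To pass back, we form a mapping cylinder and cone off its boundary.
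\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Georgakopoulos and Kontogeorgiou \cite{GK} that discrete actions on simply connected 3-manifolds are detected by embeddable Cayley complexes. An action by homeomorphisms is called \defi{discrete} if it is faithful, properly discontinuous and co-compact.

Only four manifolds are involved. The \defi{Cantor 3-sphere} is what remains of $\BS^3=\R^3\cup\{\infty\}$ after deleting a Cantor set that lies in a line segment. Following \cite{GK}, we call $\BS^3$, $\R^3$, $\BS^2\times\R$ and the Cantor 3-sphere the \defi{special} 3-manifolds. Each of them is an open subset of $\BS^3$.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{special}
A simply connected 3-manifold that carries a discrete action is special.
\end{theorem}

This is a consequence of geometrization, and \cite{GK} attributes most of its proof to Agol. We prove it in the Appendix.

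\subsection{Finite groups acting on $\BS^3$}

The model for the results of \cite{GK} is the fact, which goes back to Maschke \cite{Maschke}, that the finite groups acting faithfully on $\BS^2$ are those with a planar Cayley graph. One dimension up, graphs are replaced by 2-complexes. A \defi{generalised Cayley complex} of $\Gamma$ is a simply connected, locally finite 2-complex with an action of $\Gamma$ that is regular on the vertices. An embedding $\phi$ of a 2-complex in $\BS^3$ arranges the faces cyclically around each edge, and these cyclic orders form its \defi{rotation system} $\sigma(\phi)$. Section~\ref{defs} has the precise definitions.

\begin{theorem}[{\cite[Theorem 1.4]{GK}}]\label{finite}
The following conditions on a finite group $\Gamma$ are equivalent.
\begin{enumerate}
\item $\Gamma$ acts faithfully on $\BS^3$ by homeomorphisms.
\item Some generalised Cayley complex of $\Gamma$ carries a $\Gamma$-invariant planar rotation system.
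\item Some generalised Cayley complex of $\Gamma$ has an embedding $\phi$ in $\BS^3$ for which $\sigma(\phi)$ is $\Gamma$-invariant.
\item Some generalised Cayley complex of $\Gamma$ embeds in $\BS^3$ equivariantly with respect to a faithful action of $\Gamma$ on $\BS^3$.
\end{enumerate}
\end{theorem}

By \cite{Pardon} and \cite{DL}, these groups are the finite subgroups of $O(4)$.

\subsection{Infinite groups acting on open 3-manifolds}

For infinite groups one more condition is needed. A rotation system groups the directed faces into \defi{pre-chambers}, which stand in for the boundaries of the complementary regions of an embedding, and these must be finite. Here is the main theorem. Its 2-dimensional counterpart is in \cite{Kleinian}.

\begin{theorem}[{\cite[Theorem 1.5]{GK}}]\label{main}
The following conditions on a finitely generated group $\Gamma$ are equivalent.
\begin{enumerate}
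\item\label{i} $\Gamma$ acts discretely on a simply connected topological 3-manifold.
\item\label{ii} Some generalised Cayley complex of $\Gamma$ carries a $\Gamma$-invariant planar rotation system whose pre-chambers are finite.
\item\label{iii} Some generalised Cayley complex of $\Gamma$ has an embedding $\phi$ in $\BS^3$ for which $\sigma(\phi)$ is $\Gamma$-invariant and has finite pre-chambers.
\item\label{iv} Some generalised Cayley complex of $\Gamma$ embeds in a special 3-manifold $M$, with finite pre-chambers, and equivariantly with respect to a discrete action of $\Gamma$ on $M$.
\end{enumerate}
\end{theorem}

The longest part of the original proof is the construction of a complex from an action \cite[\S5]{GK}. There, the tetrahedra of an invariant triangulation are merged until $\Gamma$ is regular on the chambers. The faces, edges and vertices are then inflated to spheres, these spheres are made invariant by means of patterns drawn on the faces, and finally a tree is contracted as in Babai's lemma \cite{Babai}. We keep only the last step. The group already acts freely on the tetrahedra, and hence on the vertices of the \emph{dual} complex, which is invariant by its definition. The closest precedent is \cite[Remark 3]{GK}, where the inflated complex is described in terms of flags.

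For the converse, \cite[\S3]{GK} uses a construction of Carmesin \cite{Carmesin}, who glues a handlebody into each pre-chamber. Such thickenings of 2-complexes go back at least to Neuwirth \cite{Neuwirth}. We use a mapping cylinder and cones instead. These involve no choices, so the action extends automatically. The cones are balls by a few lines of Poincar\'e duality (Lemma~\ref{spheres}). For finite complexes with connected links, this last fact is \cite[Theorem 6.1]{Carmesin}. Our construction also covers disconnected links, which occur for free products.

No result of \cite{GK} or \cite{Carmesin} is used. We do rely, as \cite{GK} does, on general theorems about 3-manifolds: Pardon's smoothing theorem, the existence of invariant triangulations, the Orbifold and Geometrization Theorems, and Waldhausen's theorem on universal covers. They are stated where they are applied, and none of them enters the proof of \ref{ii}$\to$\ref{i}. The Virtual Haken Theorem, which is invoked in \cite{GK}, is not needed.

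\medskip
After the definitions in Section~\ref{defs}, we prove \ref{ii}$\to$\ref{i} in Section~\ref{to action}, and we build a complex from a smooth action in Section~\ref{to complex}. Section~\ref{conc} assembles Theorems~\ref{main} and~\ref{finite}. The Appendix shows that actions can be smoothed, and proves Theorem~\ref{special}.

\section{Definitions}\label{defs}

\subsection{Group actions}

Manifolds are Hausdorff and second countable, and have no boundary unless we say so. Simply connected spaces are connected. An action of $\Gamma$ on $M$ is \defi{properly discontinuous} if each compact $K\subseteq M$ meets $gK$ for only finitely many $g\in\Gamma$. It is \defi{co-compact} if the translates of some compact set cover $M$. An action on a set is \defi{regular} if it is free and transitive.

\subsection{2-complexes}

A \defi{2-complex} $X$ is obtained from a graph, possibly with loops and parallel edges, by attaching polygons, its \defi{faces}, along closed walks. Each \defi{side} of a polygon thus lies over an edge. We call $X$ \defi{edge-regular} if no two sides of one face lie over the same edge. A group acting on $X$ is required to permute the cells, by homeomorphisms that lift to the polygons and take sides to sides.

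Our complexes are \defi{locally finite}: each vertex meets finitely many edges and faces. This corresponds to the finite presentation assumed in \cite[\S3]{GK}, and it is necessary for Theorem~\ref{main} (Remark~\ref{locfin}).

A \defi{dart} $d$ is an edge with a direction, and $d^{-1}$ is its reverse. The \defi{link graph} $L(v)$ of a vertex $v$ has the darts leaving $v$ as its vertices. It has one edge for each corner of a face at $v$, joining the two darts that bound this corner. The edge-ends of $L(v)$ at $d$ therefore correspond to the sides over $d$.

\subsection{Rotation systems and pre-chambers}

A \defi{rotation system} $\sigma$ assigns to each dart $d$ a cyclic permutation $\sigma_d$ of the sides over $d$, with $\sigma_{d^{-1}}=\sigma_d^{-1}$. It is \defi{planar} if each $L(v)$ can be drawn in the oriented 2-sphere so that the edge-ends at every vertex $d$ appear in the order $\sigma_d$. It is \defi{$\Gamma$-invariant} if there is a homomorphism $\eta:\Gamma\to\{\pm1\}$ with
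\begin{equation}\label{inv}
g\,\sigma_d\,g^{-1}=\sigma_{gd}^{\eta(g)}\qquad\text{for all $g\in\Gamma$ and all darts $d$.}
\end{equation}

A \defi{directed face} is a face with an orientation. A \defi{directed side} is a pair $(s,d)$, where $s$ is a side over the dart $d$. It belongs to exactly one directed face, namely the one whose boundary runs along $s$ in the direction $d$. The map
\[
\tau(s,d):=(\sigma_d(s),d^{-1})
\]
is a fixed-point-free involution on the directed sides. Declare two directed faces related if $\tau$ pairs a side of one with a side of the other. The classes of the equivalence relation so generated are the \defi{pre-chambers}. For edge-regular complexes, these are the notions of \cite{Carmesin,GK}.

\subsection{Embeddings and chambers}\label{emb}

Let $\phi$ embed $X$ in an oriented 3-manifold $M$. Turning around each dart by the right-hand rule defines a rotation system $\sigma(\phi)$. It is planar, because a small sphere about $\phi(v)$ meets $\phi(X)$ in a drawing of $L(v)$. As in \cite{GK}, an embedding is understood to be tame when $\sigma(\phi)$ is mentioned. Little depends on this convention: we only assume of a given $\sigma(\phi)$ that it is planar, and the embeddings we construct are piecewise linear in some triangulation of $M$.

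The components of $M\sm\phi(X)$ are the \defi{chambers}. By the right-hand rule, each directed face points into a chamber. The directed faces of $(s,d)$ and $\tau(s,d)$ both point into the wedge between $s$ and $\sigma_d(s)$. Hence
\begin{equation}\label{same}
\text{all members of a pre-chamber point into the same chamber.}
\end{equation}

\section{From Invariant Planar Rotation Systems to Group Actions}\label{to action}

In this section we prove the implication \ref{ii}$\to$\ref{i}.

\begin{theorem}\label{thicken}
Let $X$ be a generalised Cayley complex of $\Gamma$, and let $\sigma$ be a $\Gamma$-invariant planar rotation system of $X$ with finite pre-chambers. Then $\Gamma$ acts discretely on a simply connected 3-manifold.
\end{theorem}

The plan is to thicken $X$ to a manifold with one boundary surface for each pre-chamber, and to cone off these surfaces. The result is a manifold by the following standard fact.

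\begin{lemma}\label{spheres}
Let $N$ be a simply connected 3-manifold with boundary, not necessarily compact. Then every compact component $S$ of $\partial N$ is a 2-sphere.
\end{lemma}

\begin{proof}
Take coefficients in $\Z_2$. In the exact sequence of compactly supported cohomology
\[
H^1_c(N)\longrightarrow H^1_c(\partial N)\longrightarrow H^2_c(\Int N),
\]
the last group is isomorphic to $H_1(\Int N)=0$ by Poincar\'e duality \cite[Theorem~3.35]{Hatcher}. As $H^1(S)$ is a direct summand of the middle group, the restriction map $H^1_c(N)\to H^1(S)$ is onto. But this map factors through $H^1(N)=0$. So $H^1(S)=0$, and $S$ is a sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thicken}]
If $X$ has no edges, then $\Gamma$ is trivial and acts on $\BS^3$. So suppose it has some. We may assume that every edge lies in a face. Indeed, replace each edge $e$ that does not by a bigon, namely $e\times[0,1]$ with its two ends crushed to points, and let $\Gamma$ act on the first coordinate. The homotopy type of $X$ is unchanged, and $\sigma$ extends in a unique way. Some isolated vertices of link graphs become isolated edges, and the two orientations of each bigon form a new pre-chamber. Thus the hypotheses still hold.

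\medskip\noindent\emph{The boundary surface.}
Take one polygon for each directed face, and glue the sides paired by $\tau$ according to their maps to the underlying edge. This gives a surface $\Sigma$ and a finite-to-one map $p:\Sigma\to X$. The components of $\Sigma$ correspond to the pre-chambers, so they are compact.

Let $g\in\Gamma$ act on the directed faces as it does in $X$, followed by reversal if $\eta(g)=-1$. This is an action because $\eta$ is a homomorphism. On directed sides it reads $g*(s,d)=(gs,(gd)^{\eta(g)})$, and \eqref{inv} gives
\[
\tau\bigl(g*(s,d)\bigr)=\bigl(g\sigma_d(s),(gd)^{-\eta(g)}\bigr)=g*\tau(s,d).
\]
So $\Gamma$ acts on $\Sigma$, and $p$ is equivariant. Therefore $\Gamma$ acts on the mapping cylinder
\[
N_0:=\bigl(X\sqcup(\Sigma\times[0,1])\bigr)\big/\bigl((y,0)\sim p(y)\bigr).
\]
This space deformation retracts onto $X$, so it is simply connected.

\medskip\noindent\emph{Local structure.}
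Away from $X$, the space $N_0$ is a 3-manifold with boundary $\Sigma\times\{1\}$. A point $x\in X$ has a neighbourhood consisting of a cone neighbourhood in $X$ and, for each $y\in p^{-1}(x)$, a half-ball $D_y\times[0,\frac12]$, where $D_y\subset\Sigma$ is a disc about $y$. This neighbourhood is the cone over a space $\Lambda_x$, obtained from the link of $x$ in $X$ by attaching a disc along each of the closed curves $p|_{\partial D_y}$. There are three cases.
\begin{itemize}
\item If $x$ is interior to a face, then $\Lambda_x$ is a circle with two discs attached. This is a sphere.
\item If $x$ is interior to an edge with dart $d$, then its link in $X$ consists of two points joined by one arc for each side $s$ over $d$. A disc is attached between the arcs $s$ and $\sigma_d(s)$ for each $s$. As $\sigma_d$ is cyclic, $\Lambda_x$ is a sphere.
\item If $x$ is a vertex, its link in $X$ is $L(x)$. By the definition of $\tau$, the discs are attached along those closed walks which, on reaching a vertex $d$ through the edge-end $s$, leave it through $\sigma_d(s)$. These are the face boundaries obtained when each component of $L(x)$ is drawn in its own sphere according to $\sigma$. So $\Lambda_x$ is a disjoint union of spheres, one for each component of $L(x)$.
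\end{itemize}

\noindent\emph{The vertices.}
Fix a vertex $o$, and a closed cone neighbourhood $C$ of $o$ as above that is disjoint from its other translates. Let $k\geq1$ be the number of spheres in $\Lambda_o$, and let $P$ be $\BS^3$ minus the interiors of $k$ disjoint round balls. Identify $\partial P$ with $\Lambda_o$. For each $g\in\Gamma$, replace $gC$ by a copy $gP$ of $P$, glued in via $g$. Since $\Gamma$ is regular on the vertices, the result is a 3-manifold $N$ with boundary $\Sigma\times\{1\}$, and $\Gamma$ acts on it.

Crushing each $gP\subset N$ to a point gives the same space as crushing each $gC\subset N_0$ to a point. Both $P$ and $C$ are simply connected, so by van Kampen's theorem neither operation changes the fundamental group. Thus $N$ is simply connected.

\medskip\noindent\emph{Coning off.}
By Lemma~\ref{spheres}, the components of $\partial N$ are spheres. Attach a cone to each of them. We obtain a simply connected 3-manifold $M$, and the action extends to $M$ by coning.

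The action is faithful, because it permutes the sets $gP$ regularly. These sets, the new cones, and the remaining parts of the prisms over the polygons of $\Sigma$ form an invariant, locally finite cover of $M$ by compact sets. They fall into finitely many orbits, since $X$ is locally finite and has one orbit of vertices. The stabiliser of any of them preserves a finite non-empty set of vertices of $X$, and so is finite. Hence the action is co-compact and properly discontinuous.
\end{proof}

\section{From Group Actions to Invariant Embedded Cayley Complexes}\label{to complex}

We now go in the opposite direction. As in \cite[Theorem 5.2]{GK}, the construction does not require the manifold to be simply connected.

\begin{theorem}\label{dual}
Let $\Gamma$ act smoothly and discretely on a connected 3-manifold $M$. Then $M$ contains a $\Gamma$-invariant, locally finite, edge-regular 2-complex $X$ such that $\Gamma$ is regular on the vertices of $X$, each chamber borders on finitely many faces, and $\pi_1(X)\cong\pi_1(M)$. Moreover, $X$ is a subpolyhedron in some triangulation of $M$.
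\end{theorem}

We use the fact that a smooth, properly discontinuous action on a manifold is simplicial with respect to some triangulation; see \cite{Illman} or \cite[\S1.2]{MP}. The proof takes up the next two subsections.

\subsection{Step 1: A free action on the vertices}

Let $K$ be the barycentric subdivision of such a triangulation of $M$. The four vertices of a tetrahedron of $K$ are barycentres of simplices of different dimensions. So if $g\in\Gamma$ preserves a tetrahedron, it fixes it pointwise. Each triangle lies in exactly two tetrahedra, so $g$ then preserves the adjacent tetrahedra too. As $M$ is connected, $g$ fixes all of $M$, whence $g=1$. Thus $\Gamma$ acts freely on the tetrahedra of $K$, and by co-compactness it has finitely many orbits.

Consider the cell decomposition of $M$ dual to $K$. It has a vertex for each tetrahedron of $K$, an edge for each triangle, a polygon for each edge, and a 3-cell for each vertex. Let $Y$ be its 2-skeleton. Then $Y$ is invariant and locally finite, its faces are bounded by cycles, and $\Gamma$ acts freely on its vertices. The chambers of $Y$ are the open 3-cells. In particular, each chamber borders on finitely many faces, and $\pi_1(Y)\cong\pi_1(M)$.

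\subsection{Step 2: A regular action on the vertices}

Following Babai \cite{Babai}, let $T$ be a maximal tree in the 1-skeleton of $Y$ subject to having at most one vertex in each orbit. It is finite, and its translates are pairwise disjoint because the action on the vertices is free. The translates also cover all vertices. Otherwise some edge would join a translate $gT$ to an uncovered vertex, and the image of this edge under $g^{-1}$ could be added to $T$.

Let $X\subset M'$ be obtained from $Y\subset M$ by crushing each translate of $T$ to a point. Then $\Gamma$ is regular on the vertices of $X$. The boundary cycle of a face of $Y$ meets the forest $\Gamma T$ in disjoint paths, so the face becomes a polygon whose sides lie over distinct edges. Thus $X$ is a locally finite, edge-regular 2-complex. It is homotopy equivalent to $Y$, and $M'\sm X=M\sm Y$.

It remains to identify $M'$ with $M$. In the second barycentric subdivision of $K$, the forest $\Gamma T$ is a full subcomplex and $Y$ is a subcomplex. Let $B$ be the set of points whose barycentric coordinates at the vertices in $T$ sum to at least $\frac12$. By fullness, the translates of $B$ are pairwise disjoint. Being a regular neighbourhood of a tree, $B$ is a 3-ball \cite[Chapter 3]{RS}.

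Each simplex that meets $T$ without lying in it is the join of a face in $T$ and a face missing $T$. The join lines exhibit $B/T$ as the cone over the sphere $\partial B$, and $(B\cap Y)/T$ as the subcone over $\partial B\cap Y$. So $X$ is a subpolyhedron of $M'$, and there is a homeomorphism $B/T\to B$ that fixes $\partial B$. Its translates, together with the identity outside $\Gamma B$, form an equivariant homeomorphism $M'\to M$. This proves Theorem~\ref{dual}.\qed

\section{Concluding remarks}\label{conc}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications \ref{iv}$\to$\ref{i} and \ref{iii}$\to$\ref{ii} are immediate, since special manifolds are simply connected and $\sigma(\phi)$ is planar. Theorem~\ref{thicken} gives \ref{ii}$\to$\ref{i}. We finish by deducing both \ref{iv} and \ref{iii} from \ref{i}.

Let $\Gamma$ act discretely on a simply connected 3-manifold $M$. By Theorem~\ref{special}, $M$ is special, and by Lemma~\ref{smooth} we may take the action to be smooth. Theorem~\ref{dual} provides an invariant generalised Cayley complex $X\subset M$, whose pre-chambers are finite by \eqref{same}. This is \ref{iv}.

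Now regard $M$ as an open subset of $\BS^3$, and let $\phi:X\to\BS^3$ be the inclusion. Put $\eta(g)=1$ if $g$ preserves the orientation of $M$, and $\eta(g)=-1$ if not. Since $\sigma(\phi)$ is defined by the right-hand rule in $M$, it satisfies \eqref{inv}. This is \ref{iii}.
\end{proof}

The proof shows that the actions in \ref{i} and \ref{iv} can be taken to be smooth. Theorem~\ref{finite} is a special case. For if $\Gamma$ is finite, then so are its generalised Cayley complexes and their pre-chambers, and a special manifold on which $\Gamma$ acts co-compactly must be $\BS^3$.

\begin{remark}\label{locfin}
Local finiteness cannot be dropped from \ref{ii}. Take the 2-skeleton of the cubic lattice in $\R^3$, and crush each vertical line of it to a point. The result is simply connected, and the horizontal translations $\Z^2$ are regular on its vertices. The inherited rotation system is invariant, and each pre-chamber has six members. It is also planar, because each link graph is a square grid on a cylinder. Yet $\Z^2$ does not satisfy \ref{i}, as noted in \cite[\S1.2]{GK}.
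\end{remark}

\section{Appendix: Smoothing the action and recognising the manifold}

We claim no novelty for the two statements proved here. They are included so that Theorem~\ref{main} rests on published results only.

\subsection{Smoothing}

\begin{theorem}[{Pardon \cite[Theorem 1.1]{Pardon}}]\label{pardon}
Let a finite group $G$ act continuously on a smooth 3-manifold $U$, and smoothly near a closed invariant set $F$. For every neighbourhood $V$ of the diagonal in $U\times U$, there is a smooth action $\psi$ of $G$ on $U$ that agrees with the given one near $F$ and satisfies $(hu,\psi(h)u)\in V$ for all $h\in G$ and $u\in U$.
\end{theorem}

We also use that a smooth structure defined near a closed subset $F$ of a topological 3-manifold agrees, near $F$, with a smooth structure on the whole manifold \cite{Moise,Bing,Munkres}. The next lemma is due to Pardon as well; \cite{GK} quotes it from a MathOverflow post of his. We derive it from Theorem~\ref{pardon} one chart at a time.

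\begin{lemma}\label{smooth}
If $\Gamma$ acts discretely on a 3-manifold $M$, then it also has a discrete action on $M$ that is smooth in some smooth structure.
\end{lemma}

\begin{proof}
Call a compact set $A$ \defi{small} if it is invariant under a finite subgroup $G\le\Gamma$, and $gA\cap A=\emptyset$ for all $g\notin G$. By proper discontinuity, points are small, and every small set has a $G$-invariant open neighbourhood whose closure is small with the same $G$.

Suppose that the action is smooth in some smooth structure on an invariant open set $W$, and that $Z:=M\sm W$ is the union of the translates of $n$ non-empty small sets $A_1,\dots,A_n$. By co-compactness, this holds for $W=\emptyset$ and some $n$. We are done if $n=0$, so it suffices to lower $n$. Choose $G$ and an open neighbourhood $U$ of $A_1$ as above. We will alter the action on $\Gamma U$ only, so that it becomes smooth on $W\cup\Gamma U$. The sets $A_i\sm\Gamma U$ with $i\ge2$ then remain small, and their translates cover $Z\sm\Gamma U$.

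Fix a $G$-invariant metric $\rho$ on $M$, and put
\[
F:=\{u\in U:\rho(u,M\sm U)\le\rho(u,Z)\}.
\]
This set is $G$-invariant, closed in $U$, and contained in $W$. It contains all points of $U$ close to any given point of $W\cap\partial U$, so $W_0:=(W\sm\Gamma U)\cup\Gamma\Int F$ is open. Extend the smooth structure of $W$ from a neighbourhood of $F$ to $U$. For any $\varepsilon>0$, Theorem~\ref{pardon} gives a smooth action $\psi$ of $G$ on $U$, equal to the old one on $F$, with
\[
\rho(\psi(h)u,hu)<\min\{\varepsilon,\rho(u,M\sm U)\}.
\]
In particular, $\psi(h)$ extends continuously to $\overline U$, and agrees with $h$ on $\partial U$.

Choose representatives $t$ for the cosets in $\Gamma/G$. Define a new action by $g\star x:=gx$ for $x\notin\Gamma U$, and
\[
g\star(tu):=t'\psi(h)u\qquad\text{for }u\in U,\text{ where }gt=t'h\text{ and }h\in G.
\]
It is continuous, because the translates of $\overline U$ form a locally finite family. Give $W_0$ its old smooth structure, and give each $tU$ the structure transported from $U$ by $t$. These agree on the overlap $\Gamma\Int F$. The new action is smooth on $\Gamma U$, and it equals the old one on $W_0$. So it is smooth on $W_0\cup\Gamma U=W\cup\Gamma U$.

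The two actions agree outside $\Gamma U$, and they permute the relatively compact translates of $U$ in the same way. Hence the new action is properly discontinuous and co-compact. Elements outside $G$ still move $U$. Each of the finitely many elements of $G\sm\{1\}$ moves some point under the old action, and still moves it if $\varepsilon$ is small enough. So the new action is faithful.
\end{proof}

\subsection{The four manifolds}

We need three further results.

\begin{theorem}[{Boileau, Leeb and Porti \cite[Corollary 1.3]{BLP}}]\label{orb}
A compact, connected, orientable 3-orbifold in which every 2-suborbifold is covered by a surface is the quotient of a compact orientable 3-manifold by a finite group.
\end{theorem}

\begin{theorem}[Perelman, Waldhausen]\label{irr}
The universal cover of a closed, orientable, irreducible 3-manifold is diffeomorphic to $\BS^3$ or $\R^3$.
\end{theorem}

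Indeed, by the Geometrization Theorem \cite{Perelman}, such a manifold contains an incompressible torus or is geometric. In the first case its universal cover is $\R^3$ by \cite[Theorem 8.1]{Waldhausen}. In the second, irreducibility rules out $\BS^2\times\R$, and each of the other seven model spaces is diffeomorphic to $\BS^3$ or $\R^3$.

\begin{theorem}[Hopf \cite{Hopf}]\label{ends}
If a connected manifold carries a discrete action, then its space of ends has at most two points or is a Cantor set.
\end{theorem}

The outline of the following proof is that of Agol's argument in \cite{GK}. The nested balls are a familiar device; see for instance \cite[\S3]{Seo}, which treats connected sums of copies of $\BS^2\times\BS^1$. A \defi{holed sphere} is $\BS^3$ minus the interiors of finitely many disjoint smooth balls.

\begin{proof}[Proof of Theorem~\ref{special}]
Let $\Gamma$ act discretely on the simply connected 3-manifold $M$. By Lemma~\ref{smooth}, and after passing to a subgroup of index at most 2, we may assume that the action is smooth and preserves orientation. Each 2-suborbifold of $M/\Gamma$ is covered by its preimage in $M$. So by Theorem~\ref{orb}, $M/\Gamma$ is covered by a closed orientable manifold $Q$. By the uniqueness of universal orbifold covers, $M$ is the universal cover of $Q$.

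\medskip\noindent\emph{Cutting $M$ into holed spheres.}
By the prime decomposition theorem \cite[Chapter 3]{Hempel}, finitely many disjoint spheres cut $Q$ into parts that become irreducible when capped with balls. The lifts of these spheres cut $M$ into pieces, which are simply connected by van Kampen's theorem. Each piece is therefore the universal cover of a part of $Q$. By Theorem~\ref{irr}, it is a holed sphere, or it is $\R^3$ minus the interiors of a locally finite family of disjoint balls.

In the latter case, choose concentric round spheres, with radii tending to infinity, that miss the centres of these balls. Shrink each ball, inside its own small neighbourhood, until it misses the spheres, and cut along the spheres. Now all pieces are holed spheres. They form a locally finite cover of $M$, and their adjacency graph is a tree because $M$ is simply connected. Choose a root of this tree.

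\medskip\noindent\emph{Placing the pieces in $\BS^3$.}
Fix a line $\ell\subset\R^3$. Embed the root piece in $\BS^3$ as the complement of the interiors of disjoint round balls centred on $\ell$. We proceed away from the root. Suppose that the sphere separating a piece $P$ from its parent has been mapped to the boundary of a round ball $D$ centred on $\ell$. For each child of $P$ choose a round ball in $\Int D$, centred on $\ell$ and of at most half the radius of $D$, so that these balls are disjoint. Extend the map so that it takes $P$ onto $D$ minus their interiors. This is possible because diffeomorphisms of $\BS^2$ extend over the ball \cite{Smale}, and finitely many disjoint balls in $\Int D$ can be moved to any other such position by an isotopy fixing $\partial D$ \cite[Chapter 8]{Hirsch}.

Let $E$ be the set of points that lie in infinitely many of the chosen balls. It is a compact subset of $\ell$, and it is homeomorphic to the space of ends of the tree, and hence to that of $M$. The images of the pieces form a locally finite cover of $\BS^3\sm E$, so $M\cong\BS^3\sm E$. By Theorem~\ref{ends}, $E$ is empty, one point, two points, or a Cantor set. These are the four special manifolds.
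\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, Some applications of graph contractions, \emph{J. Graph Theory} 1 (1977), 125--130.

\bibitem{Bing} R.~H.~Bing, An alternative proof that 3-manifolds can be triangulated, \emph{Ann. of Math.} 69 (1959), 37--65.

\bibitem{BLP} M.~Boileau, B.~Leeb and J.~Porti, Geometrization of 3-dimensional orbifolds, \emph{Ann. of Math.} 162 (2005), 195--290.

\bibitem{Carmesin} J.~Carmesin, Embedding simply connected 2-complexes in 3-space. II. Rotation systems, arXiv:1709.04643.

\bibitem{DL} J.~Dinkelbach and B.~Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, \emph{Geom. Topol.} 13 (2009), 1129--1173.

\bibitem{Kleinian} A.~Georgakopoulos, On planar Cayley graphs and Kleinian groups, \emph{Trans. Amer. Math. Soc.} 373 (2020), 4649--4684.

\bibitem{GK} A.~Georgakopoulos and G.~Kontogeorgiou, Discrete group actions on 3-manifolds and embeddable Cayley complexes, arXiv:2208.09918.

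\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hempel} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Hopf} H.~Hopf, Enden offener R\"aume und unendliche diskontinuierliche Gruppen, \emph{Comment. Math. Helv.} 16 (1944), 81--100.

\bibitem{Illman} S.~Illman, Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion, \emph{J. Reine Angew. Math.} 524 (2000), 129--183.

\bibitem{Maschke} H.~Maschke, The representation of finite groups, especially of the rotation groups of the regular bodies of three- and four-dimensional space, by Cayley's color diagrams, \emph{Amer. J. Math.} 18 (1896), 156--194.

\bibitem{MP} I.~Moerdijk and D.~A.~Pronk, Simplicial cohomology of orbifolds, \emph{Indag. Math.} 10 (1999), 269--293.

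\bibitem{Moise} E.~E.~Moise, Affine structures in 3-manifolds. V. The triangulation theorem and Hauptvermutung, \emph{Ann. of Math.} 56 (1952), 96--114.

\bibitem{Munkres} J.~Munkres, Obstructions to imposing differentiable structures, \emph{Illinois J. Math.} 8 (1964), 361--376.

\bibitem{Neuwirth} L.~Neuwirth, An algorithm for the construction of 3-manifolds from 2-complexes, \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 603--613.

\bibitem{Pardon} J.~Pardon, Smoothing finite group actions on three-manifolds, \emph{Duke Math. J.} 170 (2021), 1043--1084.

\bibitem{Perelman} G.~Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159; Ricci flow with surgery on three-manifolds, arXiv:math/0303109.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Seo} D.~Seo, Dynamics of Dehn twists in the outer automorphism group of a free group, arXiv:2511.15063.

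\bibitem{Smale} S.~Smale, Diffeomorphisms of the 2-sphere, \emph{Proc. Amer. Math. Soc.} 10 (1959), 621--626.

\bibitem{Waldhausen} F.~Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} 87 (1968), 56--88.

\end{thebibliography}

\end{document}
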